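# Hidden saturation in coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which weakly nonlinear oscillator pairs with monomial couplings undergo the saturation bifurcation, for all exponents and all frequency ratios. The existing criterion, obtained by first-order averaging, misses infinitely many saturating pairs. In these, the forced response is pinned only after the unforced amplitude has grown to a negative power of the small parameter. We construct the saturated states as periodic solutions of the full equations, and derive their amplitudes and stability thresholds. Most of the unexplained "multi-frequency" pairs of Wood, Roman, and Hanna, previously classed as nonsaturating, are of this kind.

## I. Introduction

A resonantly forced oscillator can parametrically excite a second, unforced oscillator to which it is coupled. Sometimes the forced amplitude then stays at the instability threshold while the forcing is raised further. This *saturation* was found in a model of ship motions [1], measured in structures [2] and micromechanical resonators [3], and is a standard feature of quadratic autoparametric systems [4].

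Wood, Roman, and Hanna [5] asked which nonlinearities produce the effect. Their criterion requires that the unforced oscillator feed back resonantly on the forced one at first order in the method of averaging. They also simulated pairs that fail this test and yet bifurcate, to periodic states with several frequencies. They classed these as nonsaturating and left their prediction open. The closest later work of which we know is that of Shami and co-workers [6], who carried quadratic 1:2 systems to second order to find how nonresonant terms disturb saturation and how it can be recovered.

Here we show that nonresonant terms can also create saturation where there is no first-order feedback at all. We obtain a necessary and sufficient criterion for the whole family of [5], proved for the original equations. It contains two new classes of saturating pairs. We also find closed-form stability conditions, and address a question in [5] about pairs of saturation levels [7]. That a parametric threshold sets the saturated amplitude is a classical idea [1, 4], and our main tool is the standard Lyapunov–Schmidt reduction [8]. All results are analytical.

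## II. Formulation and Solution

With the forced frequency scaled to unity, the pairs of [5] are

$$\ddot\theta+\theta=-c_\theta\dot\theta-k_\theta\phi^m\theta^n+f\cos t,\tag{1}$$

$$\ddot\phi+r^2\phi=-c_\phi\dot\phi-k_\phi\phi^l\theta^q.\tag{2}$$

The $c$'s and $k$'s are fixed positive multiples of a small parameter $\epsilon$. The exponents $m,q\ge1$ and $l,n\ge0$ are integers, and $r>0$ is real. We label a pair by $(l,m,n,q)$, and write $\alpha_\theta$ and $\alpha_\phi$ for the amplitudes of the Fourier components of $\theta$ and $\phi$ at their natural frequencies.

For $l\ge1$ there is a quiescent state $\phi=0$, $\theta=(f/c_\theta)\sin t$. Fix any $\Lambda>1$. We say that the pair *saturates* if, as $\epsilon\to0$,

- the quiescent state loses stability at a forcing $f_c=O(\epsilon)$, and
- the branch of periodic solutions born there continues up to $f=\Lambda f_c$, with $f\ge(1-o(1))f_c$ and with $\alpha_\theta$ within $o(1)$ of its threshold value all along.

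The answer will not depend on $\Lambda$. We first locate the threshold, then construct the branch, and then examine three classes of feedback. The criterion is collected at the end of this section.

### The threshold

If $l=0$ there is no quiescent state. If $l\ge2$ its linearization is triangular, with two damped oscillators on the diagonal, so it is always stable. We therefore take $l=1$, and the linearization of (2) is a damped Hill equation. Unless $2r$ is an integer, its multipliers for small $\epsilon$ are complex conjugates of modulus $e^{-\pi c_\phi}<1$.

Let $2r=p$ be an integer, and define $B^n_k\ge0$ by $\cos^n s=\sum_kB^n_ke^{iks}$. Averaging the Hill equation gives the exponents

$$-\frac{c_\phi}{2}\pm\frac{k_\phi\alpha_\theta^q}{p}\sqrt{(B^q_p)^2-(B^q_0)^2}+o(\epsilon).$$

For even $q$ we have $B^q_p<B^q_0$, and for odd $q$ we have $B^q_0=0$. An instability therefore occurs precisely when

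$$l=1,\qquad q\text{ is odd},\qquad p=2r\text{ is an odd integer with }p\le q.\tag{3}$$

We assume (3) from now on. To leading order the threshold is

$$\alpha_c=\left(\frac{rc_\phi}{k_\phi B^q_p}\right)^{1/q},\qquad f_c=c_\theta\alpha_c .\tag{4}$$

### The branch

The instability doubles the period, so we seek $4\pi$-periodic solutions

$$\theta=\alpha_\theta\cos s+\xi,\qquad \phi=\alpha_\phi\psi,\qquad\psi=\cos\tau+\zeta,$$

where

$$s=t+\beta_\theta,\qquad\tau=rt+\beta_\phi=\tfrac12(ps+\chi),\qquad \chi=2\beta_\phi-p\beta_\theta .$$

The remainder $\xi$ has no component at frequency 1, and $\zeta$ has none at frequency $r$. Since (2) is linear in $\phi$, the unforced amplitude enters only through

$$\delta=k_\theta\alpha_\phi^m .$$

First-order averaging assumes $\delta=O(\epsilon)$. We instead treat $\delta$ and $\epsilon$ as independent parameters and solve for $f$.

Let $\langle\cdot\rangle$ be the mean over $4\pi$. Let $G_\omega$ multiply $e^{i\nu s}$ by $1/(\omega^2-\nu^2)$ for $\nu\ne\pm\omega$, and by zero otherwise. The nonresonant parts of (1–2) are

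$$\xi=-G_1\big[\delta\psi^m\theta^n+c_\theta\dot\xi\big],\qquad \zeta=-G_r\big[k_\phi\psi\theta^q+c_\phi\dot\zeta\big].\tag{5}$$

The resonant part of (2) is

$$E_1\equiv\langle\psi\theta^q\cos\tau\rangle=0,\qquad E_2\equiv2\langle\psi\theta^q\sin\tau\rangle=\frac{rc_\phi}{k_\phi},\tag{6}$$

and that of (1) is

$$f\cos\beta_\theta=R_c,\qquad f\sin\beta_\theta=R_s-c_\theta\alpha_\theta,\qquad (R_c,R_s)\equiv2\delta\,\langle\psi^m\theta^n(\cos s,\sin s)\rangle.\tag{7}$$

Equations (5–7) are exact.

At $\delta=\epsilon=0$ we have $\xi=\zeta=0$, $2E_1=\alpha_\theta^qB^q_p\cos\chi$, and $E_2=\alpha_\theta^qB^q_p\sin\chi$. Thus (6) has the nondegenerate solution $\alpha_\theta=\alpha_c$, $\chi=\pi/2$. The implicit function theorem, in the space of periodic $C^1$ functions, gives a locally unique solution of (5–6), analytic in $(\delta,\epsilon)$. Then (7) determines $f$ and $\beta_\theta$. This is the bifurcating branch, unique up to a time shift by $2\pi$.

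For odd $m$ the branch has a useful symmetry at $\epsilon=0$. Put $\chi=\pi/2$. About the points of $\pi/2+\pi\mathbb Z$, the function $\cos s$ is odd, while $\cos\tau$ is alternately even and odd. Choose such a point $s_0$, with $\cos\tau$ even if $n$ is odd and odd if $n$ is even. The map $\theta\mapsto\theta^n\cos^m\tau$ preserves oddness about $s_0$, so the solution $\theta$ of (5) is odd. This makes $E_1$ and $R_s$ vanish. By uniqueness,

$$\chi=\pi/2,\qquad R_s=0,\qquad\theta(s_0)=\theta(s_0+2\pi)=0\qquad(m\text{ odd},\ \epsilon=0).\tag{8}$$

In each class below, the leading feedback will have the form

$$R_c=2(N+1)\,U(\chi)\,\alpha_\phi^M\alpha_\theta^N,\qquad R_s=2p\,U'(\chi)\,\alpha_\phi^M\alpha_\theta^N.\tag{9}$$

### Class I: resonant feedback

The function $h=\cos^m\tau\cos^ns$ contains frequency 1 when $m$ is even and either $n$ is odd or $n\ge p-1$. These are the pairs covered by the criterion of [5]. An integration by parts gives (9), up to $O(\delta^2+\delta\epsilon)$, with

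$$M=m,\qquad N=n,\qquad U=\frac{k_\theta}{n+1}\langle\cos^m\tau\cos^{n+1}s\rangle .\tag{10}$$

The function $U$ is even, and $U(\chi+\pi)=(-1)^{n+1}U(\chi)$. So at $\chi=\pi/2$ we have $U>0$ and $U'=0$ for odd $n$, and $U=U''=0$ for even $n$.

For even $n$ we also need $U'(\pi/2)<0$, a sign noted in [5] for the cases examined there. In general, $-U'(\pi/2)$ is a positive multiple of

$$\big\langle(1-\sin ps)^{m/2-1}\,Q\cos ps\big\rangle,\qquad Q=\sum_{j=0}^{p-1}\cos^{n+1}(s+2\pi j/p).$$

The $p$ cosines in $Q$ are the roots $w$ of $T_p(w)=\cos ps$, where $T_p$ is the Chebyshev polynomial. Hence $Q$ is the coefficient of $w^{-n-2}$ in

$$\frac{T_p'(w)}{T_p(w)-\cos ps}=\sum_{j\ge0}\frac{T_p'(w)}{T_p(w)^{j+1}}\cos^jps .$$

The roots of $T_p$ are real and symmetric, so $1/T_p$ and $T_p'/T_p$ have nonnegative coefficients in powers of $1/w$. Thus $Q$ is a polynomial in $\cos ps$ with nonnegative coefficients. It is odd because it changes sign under $s\to s+\pi$, and nonzero because $B^{n+1}_p>0$. The mean above is therefore positive.

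### Class II: nonresonant feedback with $n\ge1$

This class contains all other pairs with $n\ge1$. The first-order feedback vanishes identically, and $\xi=-\delta\alpha_\theta^nG_1h$ to leading order. Inserting this in (7), and integrating by parts in $R_s$, gives (9) up to $O(\delta^3+\delta\epsilon)$, with

$$M=2m,\qquad N=2n-1,\qquad U=-\tfrac12k_\theta^2W,\qquad W(\chi)=\langle h\,G_1h\rangle .\tag{11}$$

The function $W$ is even and $\pi$-periodic, so $W'(\pi/2)=0$. The value $W(\pi/2)$ is a finite rational sum whose terms can have both signs. We show that it is nonzero if $m$ is even or $p=1$. We then show that for any odd $m$ the feedback is nonzero at some order.

*Even $m$.* Here $n$ is even and $n\le p-3$. The frequencies $jp+k$ of $h$, with $k$ even and $|k|\le n$, are then distinct. So $W=\sum_j(B^m_{2j})^2J_j$, where

$$J_j=\sum_k\frac{(B^n_k)^2}{1-(jp+k)^2}=\frac2{n+1}\sum_k(B^{n+1}_k)^2\frac{k^2}{k^2-j^2p^2}.$$

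The sums run over nonzero coefficients. The second form follows from partial fractions and the identity $(B^n_{k-1})^2-(B^n_{k+1})^2=4k(B^{n+1}_k)^2/(n+1)$.

For $j\ne0$ and $|k|\le n+1$ we have $j^2p^2-k^2\ge4j^2(n+2)$. By Parseval's identity, the mean of $k^2$ with weights $(B_k^{n+1})^2$ is $(n+1)^2/(2n+1)<n+2$. Hence $|J_j|<J_0/4j^2$. Since $B^m_{2j}\le B^m_0$,

$$W>(B^m_0)^2J_0\,(1-\pi^2/12)>0 .$$

*Odd $m$ and $p=1$.* Now $W(\pi/2)$ takes both signs as $m$ and $n$ vary, so we use a parity argument. Call a rational number *integral* if its denominator is odd, and *odd* if its numerator is odd as well. Put $z=e^{i\tau}$, $X=z+z^{-1}$, $Y=z-z^{-1}$, and $D=z\,d/dz$. Then

$$D^2X^aY^b=a(a-1)X^{a-2}Y^{b+2}+(2ab+a+b)X^aY^b+b(b-1)X^{a+2}Y^{b-2}.$$

Thus $D^2\equiv d \pmod 2$ on homogeneous forms of degree $d$ in $X,Y$ with integral coefficients. An operator on these forms that is congruent to the identity has an inverse congruent to the identity.

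A monomial with an odd exponent has zero mean. The other means are, up to sign, the super Catalan numbers [9]:

$$\langle X^{2a}Y^{2b}\rangle=(-1)^b(2a-1)!!\,(2b-1)!!\;\frac{2^{a+b}}{(a+b)!}.\tag{12}$$

At $\chi=\pi/2$ we have $\cos s=\sin2\tau$. So $h$ is proportional to $H=X^{m+n}Y^n$, whose degree $d=m+2n$ is odd. Since $G_1=4(4-D^2)^{-1}$, the value $W(\pi/2)$ is a nonzero multiple of $\langle H^2+2V\rangle$, where $V$ is an integral form of degree $2d$. By (12), this mean is an odd multiple of $2^d/d!$, and is not zero.

*Odd $m$ and any $p$.* We claim that $R_c$ does not vanish identically along the branch at $\epsilon=0$. Suppose it does. By (8), $\theta$ then solves $\ddot\theta+\theta+\delta g\theta^n=0$ for all small $\delta$, where $g=\cos^m\tau$ with $\chi=\pi/2$. Rescaling $\theta$, we find that the solution of

$$\ddot v+v+\eta\,g\,v^n=0,\qquad v(s_0)=0,\quad\dot v(s_0)=1,$$

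vanishes at $s_0+2\pi$ for all small $\eta$. By analyticity this remains true on the maximal interval $0\le\eta<\eta_*$ for which $v$ exists on $[s_0,s_0+2\pi]$. Zeros of $v$ are simple, so there is always exactly one interior zero, as there is at $\eta=0$.

If $n=1$, then $\eta_*=\infty$, and this contradicts Sturm's comparison theorem on an interval where $g>0$.

If $n\ge2$, then $w=\eta^{1/(n-1)}v$ solves $\ddot w+w+gw^n=0$. These solutions are unbounded as $\eta\to\eta_*$. Otherwise their initial slopes would be bounded, so $\eta_*$ would be finite and the family would continue past it. We now use the rescaling method of Gidas and Spruck [10].

Take a sequence with $A_j=\max|w_j|=|w_j(s_j)|\to\infty$. Define $\ell_j\to0$ and $Z_j$ by

$$\ell_j^2A_j^{n-1}\big(|g(s_j)|+\ell_j^m\big)=1,\qquad Z_j(\sigma)=w_j(s_j+\ell_j\sigma)/A_j .$$

All zeros of $g$ have order $m$. A subsequence therefore converges locally in $C^1$ to a bounded solution of

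$$Z''=-\Gamma Z^n,\qquad|Z(0)|=1,$$

where either $\Gamma=\pm1$ or $\Gamma$ is a nonzero multiple of $(\sigma-\sigma_0)^m$. The domain is a line, or a half-line with $Z=0$ at its end, and $Z$ has at most one interior zero. By our choice of $s_0$, a half-line has constant $\Gamma$ if $n$ is odd, and ends at $\sigma_0$ if $n$ is even. No such $Z$ exists:

- Let $n$ be odd and $\Gamma>0$ on some ray. Far out on the ray, $|Z|$ is positive and concave, hence nondecreasing outward. Its second derivative then stays below a negative constant, which is impossible.
- Let $n$ be odd and $\Gamma=-1$. Then $Z^2$ is bounded and convex. With the boundary condition, if there is one, this makes it constant, and the equation gives $Z\equiv0$.
- Let $n$ be even. On a ray where $\Gamma>0$, the function $Z$ is bounded and concave, so it is nondecreasing outward, and its limit must be zero. Thus $Z\le0$ there, and $Z\equiv0$ if it vanishes at the origin of the ray. The signs reverse where $\Gamma<0$. If $\Gamma$ is nonconstant, either the two rays or the boundary condition force $Z(\sigma_0)=0$, so $Z\equiv0$. If $\Gamma$ is constant, $Z$ is bounded and concave or convex on a line, and again $Z\equiv0$.

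This proves the claim.

### Classes I and II saturate

In both classes $(R_c,R_s)$ at $\epsilon=0$ is analytic in $\delta$ and not identically zero. So for any small fixed $\delta_1>0$, the forcing at $\delta=\delta_1$ has a positive limit as $\epsilon\to0$. The branch therefore reaches $f=\Lambda f_c$ before $\delta=\delta_1$. As $\delta_1$ is arbitrary, $\delta\to0$ uniformly on this arc. Hence $\alpha_\theta\to\alpha_c$ and $\xi\to0$.

It remains to check that $f\ge(1-o(1))f_c$. By (7) it suffices that $R_s\le o(\epsilon)$ on the arc, where we know that $R_c$ and $R_s$ are $O(\epsilon)$.

- In Class I, this bound gives $\delta=O(\epsilon)$. Since $U'(\pi/2)\le0$, we have $R_s\le O(\epsilon^2)$.
- In Class II with even $m$, it gives $\delta=O(\epsilon^{1/2})$. Since $U'(\pi/2)=0$, we have $R_s=O(\epsilon^{3/2})$.
- For odd $m$, (8) gives $R_s=O(\delta\epsilon)=o(\epsilon)$.

### Class III: nonresonant feedback with $n=0$

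The remaining pairs have $n=0$, with $m$ odd or $p\ge3$. At $\epsilon=0$, equation (5) is solved for every $\delta$ by $\zeta=0$ and

$$\theta=\alpha_\theta\cos s+\delta u,\qquad u=\sum_ku_ke^{ik\tau},\qquad u_k=\frac{B^m_k}{k^2r^2-1},\tag{13}$$

where $k$ has the parity of $m$. The feedback vanishes at $\epsilon=0$, so $f/\epsilon$ is continuous in $(\delta,\epsilon)$ there. The arc up to $\Lambda f_c$ thus contains a fixed interval of $\delta$. Saturation requires that (6) hold with $\alpha_\theta\equiv\alpha_c$ on this interval at $\epsilon=0$.

*Even $m$.* This requirement fails. Here $p\ge3$, and $\cos^m\tau\ge0$ has period $2\pi/p$. The Green's function of $\partial_s^2+1$ for that period is $\cos(s-\pi/p)/[2\sin(\pi/p)]>0$ on $[0,2\pi/p]$, so $u<0$.

With $\alpha_\theta=\alpha_c$, it follows that $E_1$ is a polynomial in $\delta$ with derivative $q\langle u\,\theta^{q-1}\cos^2\tau\rangle<0$. It has a unique zero $\delta_*(\chi)$, analytic for all real $\chi$. If $\alpha_\theta\equiv\alpha_c$ on the branch, then $E_2(\chi,\delta_*(\chi))$ equals $rc_\phi/k_\phi$ on an interval of $\chi$, and so everywhere. But the shift $s\to s+\pi$ shows that $E_1$ and $E_2$ both change sign under $(\chi,\delta)\to(\chi+p\pi,-\delta)$. This is a contradiction.

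*Odd $m$.* Now $u$ changes sign under $s\to s+2\pi/p$, and hence under $s\to s+2\pi$. Only even powers of $\delta u$ survive in (6). The term in $\delta^{2j}$ is the mean of $\cos^{q-2j}s$ times a function of period $2\pi/p$, so it vanishes if $q-2j<p$.

If $q>p$, the coefficient of $\delta^{q-p}$ in $E_2$ at $\chi=\pi/2$ is a positive multiple of $\langle u^{q-p}\cos^2ps\rangle>0$. By (8), $\alpha_\theta$ cannot be constant.

If $q=p$, then (6) at $\epsilon=0$ is independent of $\delta$. The linearization of (5) there is triangular and invertible for all $\delta$. The branch therefore extends over any bounded range of $\delta$, with $\alpha_\theta=\alpha_c+O(\epsilon)$. We need only find its direction.

The leading feedback is the frequency-1 part of $m\delta\,\zeta\cos^{m-1}\tau$, with $\zeta=-k_\phi G_r[\theta^p\cos\tau]$. Expand $\theta^p$ in powers $(\delta u)^j$. Even $j$ contribute only half-integer frequencies to the feedback. Odd $j$ contribute frequencies in $p\mathbb Z+k$, with $k$ even and $|k|\le p-j$. Frequency 1 thus arises only from $j=1$, $k=1-p$. Collecting this term gives (9), up to $O(\epsilon^2)$, with

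$$M=2m,\qquad N=p-1,\qquad U=2^{1-p}mK\,k_\phi k_\theta^2\cos\chi,\tag{14}$$

$$K(m,p)=\frac12\sum_jB^{m-1}_{2j}\,\frac{u_{2j+1}+u_{2j+3}}{(jp+1)^2-r^2}.\tag{15}$$

Therefore

$$f=\big|f_c+2^{2-p}mpK\,k_\phi\alpha_c^{p-1}\delta^2\big|+O(\epsilon^2).$$

The pair saturates if $K>0$. If $K<0$, the branch is subcritical and it does not.

The case $K=0$ cannot occur. In the notation of (12), $K$ is a nonzero multiple of

$$\Big\langle z^{-2}X\;\big[(4-p^2D^2)^{-1}X^m\big]\;\big[((2-pD)^2-p^2)^{-1}X^{m-1}\big]\Big\rangle .$$

Both operators are congruent to the identity, and $4z^{-2}=(X-Y)^2$. So $K$ is a nonzero multiple of $\langle(X-Y)^2(X^{2m}+2V)\rangle$, where $V$ is an integral form of degree $2m$.

For every monomial of degree $2m$, (12) shows that its mean against $(X-Y)^2$ is an odd multiple of $2^{m+2}/(m+1)!$. If its exponents are odd, only $-2XY$ contributes. If they are $2a$ and $2b$, then $X^2+Y^2$ contributes the factor $2(a-b)$, and $a-b$ is odd because $a+b=m$. Hence $K\ne0$.

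For $p=1$ we can give the sign. First, $K(1,1)=-4/9$. For $m\ge3$, the only negative $u_k$ are $u_{\pm1}$, and the only negative denominator in (15) is at $j=-1$. Dropping nonnegative terms,

$$K(m,1)\ge|u_1|\Big[4B^{m-1}_2-\tfrac23\big(B^{m-1}_0+B^{m-1}_4\big)\Big]>0,$$

since $B^{m-1}_0\le2B^{m-1}_2$ and $B^{m-1}_4\le B^{m-1}_2$.

### The criterion

We have proved the following.

> **The pair (1–2) saturates if and only if $l=1$, $q$ is odd, $2r$ is an odd integer not exceeding $q$, and one of these conditions holds:**
>
> **(a)** $n\ge1$;
>
> **(b)** $n=0$, $m$ is even, and $r=\frac12$;
>
> **(c)** $n=0$, $m$ is odd, $2r=q$, and $K(m,q)>0$.
>
> For $r=\frac12$, condition (c) reads $n=0$, $q=1$, and $m=3,5,7,\dots$

In (a) and (b) the entire waveform of $\theta$ tends to $\alpha_c\cos s$. In (c) only the component at the driving frequency is pinned, and the other harmonics in (13) grow with the forcing.

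Substituting (9) in (7) gives the unforced amplitude at leading order, for fixed $f/f_c>1$:

$$\alpha_\phi^M=\frac{\sqrt{f^2-f_c^2}}{2(N+1)|U|\,\alpha_c^N}\quad(N\text{ odd}),\qquad\qquad \alpha_\phi^M=\frac{f-f_c}{2p|U'|\,\alpha_c^N}\quad(N\text{ even}).\tag{16}$$

Here and below, $U$ and its derivatives at the saturated state are evaluated at $\chi=\pi/2$.

In Class II, formula (16) and the scaling and stability results below require $W(\pi/2)\ne0$. We have proved this for $r=\frac12$ and for even $m$. For odd $m$ with $r\ge\frac32$ it must be checked by evaluating the finite sum (11). The criterion itself does not depend on this check.

## III. Results

The three classes of saturating pairs have different scalings with $\epsilon$ and with the forcing:

| Class | Size of $\alpha_\phi$ | Dependence of $\alpha_\phi$ on $f$ | Other harmonics in $\theta$ |
|---|---|---|---|
| I, $n$ even | $1$ | $(f-f_c)^{1/m}$ | $\epsilon$ |
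| I, $n$ odd | $1$ | $(f^2-f_c^2)^{1/(2m)}$ | $\epsilon$ |
| II | $\epsilon^{-1/(2m)}$ | $(f^2-f_c^2)^{1/(4m)}$ | $\epsilon^{1/2}$ |
| III | $\epsilon^{-1/m}$ | $(f-f_c)^{1/(2m)}$ | $1$ |

First-order averaging misses the last two rows because their unforced amplitudes diverge as $\epsilon\to0$. Their large additional harmonics would also obscure saturation in a peak-to-peak measurement.

### Stability

Rescale $\alpha_\phi$ as in the table. All solutions of the rescaled equations are $4\pi$-periodic at $\epsilon=0$, and we label them by their amplitudes and phases. Up to $o(\epsilon)$ in $C^1$ on compact sets, the time-$4\pi$ map is then the identity plus $4\pi$ times the vector field

$$\begin{aligned}
\dot\alpha_\theta&=\tfrac12\big(R_s-c_\theta\alpha_\theta-f\sin\beta_\theta\big),&\alpha_\theta\dot\beta_\theta&=\tfrac12\big(R_c-f\cos\beta_\theta\big),\\
\dot\alpha_\phi&=\tfrac12c_\phi\alpha_\phi\big[(\alpha_\theta/\alpha_c)^q\sin\chi-1\big],\quad&\dot\beta_\phi&=\tfrac12c_\phi(\alpha_\theta/\alpha_c)^q\cos\chi,
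\end{aligned}\tag{17}$$

with $R_c$ and $R_s$ given by (9).

To see this, expand the initial value problem and read off the secular terms. In Class I this is ordinary averaging. In Class II the expansion is in $\epsilon^{1/2}$. The homogeneous part of the first correction adds no secular term, because the first-order feedback vanishes for all amplitudes and phases. In Class III the homogeneous and secular parts of the correction to $\psi$ drive $\theta$ only at half-integer frequencies, so they do not affect the first line of (17).

For fixed $f/f_c>1$, the Floquet multipliers of the saturated state are thus $1+4\pi\lambda+o(\epsilon)$, where $\lambda$ runs over the eigenvalues of the linearization of (17).

Put $\mu=c_\theta/2$, $x=R_s/2\alpha_c$, and $y=R_c/2\alpha_c$, and let primes denote $\partial_\chi$. Let $a_\theta,a_\phi$ be the relative amplitude perturbations, and $b,\chi_1$ the perturbations of $\beta_\theta,\chi$. Then

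$$\begin{aligned}
(\lambda+\mu)a_\theta&=-yb+x(Na_\theta+Ma_\phi)+x'\chi_1,&\lambda a_\phi&=\tfrac12qc_\phi a_\theta,\\
(\lambda+\mu-x)b&=y(Na_\theta+Ma_\phi)+y'\chi_1,&(\lambda+c_\phi)\chi_1&=-p\lambda b .
\end{aligned}$$

For even $N$ we have $y=x'=0$, $py'=(N+1)x$, and $x=-(f-f_c)/2\alpha_c$. The characteristic polynomial factors as

$$\Big[\lambda^2+(\mu+N|x|)\lambda+\tfrac12Mqc_\phi|x|\Big]\Big[\lambda^2+(\mu+c_\phi-N|x|)\lambda+c_\phi(\mu+|x|)\Big].$$

The state is stable until a pair of eigenvalues crosses the imaginary axis at

$$\frac{f_H}{f_c}=1+\frac{1+2c_\phi/c_\theta}{N}.\tag{18}$$

This Hopf threshold depends only on $N$ and the ratio of the dampings. For $N=0$ the state never loses stability.

For odd $N$ we have $x=y'=0$ and $y^2=\mu^2(f^2/f_c^2-1)$. The characteristic equation is

$$\lambda(\lambda+c_\phi)(\lambda+\mu)^2+y^2\big(N\lambda+\tfrac12Mqc_\phi\big)(\rho\lambda+c_\phi)=0,\qquad\rho=1+\frac{p^2U''}{(N+1)U}.\tag{19}$$

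Write its left side as $\lambda^4+P_1\lambda^3+P_2\lambda^2+P_3\lambda+P_4$. Since $P_1,P_4>0$, the Routh–Hurwitz conditions are $P_3>0$ and $P_3(P_1P_2-P_3)>P_1^2P_4$. Both hold for small $y$, so these states too are stable just above threshold. The second condition is quadratic in $y^2$, and its smallest positive root gives $f_H$. When $\rho=1$,

$$\frac{f_H^2}{f_c^2}=1+\frac{2c_\theta}{Mqc_\phi-2Nc_\theta},\tag{20}$$

with no loss of stability unless the denominator is positive.

For comparison with [5], we now set $r=\frac12$ and $c_\theta=c_\phi=k_\theta=k_\phi=\epsilon$. For the pair $(1,2,1,3)$, equation (20) gives $f_H=(4/3)^{1/3}(3/2)^{1/2}\epsilon\approx1.35\epsilon$, close to the value $1.36\epsilon$ reported there.¹

### The multi-frequency states

Nineteen pairs are listed in [5] as multi-frequency and nonsaturating. Seventeen of them saturate in the limit $\epsilon\to0$: sixteen in Class II and one in Class III.

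For the Class II pairs in the range examined there, (11) and (19) give the following values. A dash means that stability is never lost.

| $(m,n)$ | $W(\pi/2)$ | $\rho$ | $f_H/f_c$, $q=1$ | $f_H/f_c$, $q=3$ | Listed in [5] |
|---|---|---|---|---|---|
| (1,1) | 1/15 | 1 | – | 1.225 | yes |
| (1,2) | 19/140 | 1 | – | – | yes |
| (1,3) | 89/2520 | 1 | – | – | yes |
| (1,4) | 2773/44352 | 1 | – | – | yes |
| (3,1) | −9/560 | −61/9 | 1.020 | 1.007 | no |
| (3,2) | 121/2016 | 731/605 | – | 1.097 | yes |
| (3,3) | −39/19712 | −1543/195 | 1.019 | 1.006 | no |
| (3,4) | 1867/73216 | 45785/39207 | – | 1.428 | yes |

The count above includes all sixteen pairs in this table. Four of them, marked "no", were examined in [5] and not found to saturate, but do not appear in its list of multi-frequency states, which has fifteen entries. These four are exactly the pairs whose saturated state loses stability within about 2% of threshold. This offers a natural explanation for their absence.

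The Class III pair is $(1,3,0,1)$, the example displayed in [5]. It has $K=37/100$, and at leading order

$$\theta=\alpha_c\cos s-\delta\big(\cos\tau-\tfrac15\cos3\tau\big),\qquad\delta=k_\theta\alpha_\phi^3,\qquad\alpha_\phi^6=\frac{50\,(f-f_c)}{111\,k_\phi k_\theta^2}.\tag{21}$$

The forced oscillator has frequencies $\frac12$, $1$, and $\frac32$, and the unforced one has only $\frac12$, as was observed. Equation (5) also accounts for the small constant shifts seen in both oscillators:

$$\langle\phi\rangle=2k_\phi\delta\,\alpha_\phi,\qquad\langle\theta\rangle=-\tfrac{13}5k_\phi\delta^2 .$$

Since $N=0$, this state is stable at every fixed $f/f_c>1$ for small $\epsilon$. At $\epsilon=0.01$ and $f=2\epsilon$, equation (21) predicts $\alpha_\phi\approx4.06$, and amplitudes $0.67$, $1$, and $0.13$ for the three components of $\theta$.

The two remaining listed pairs do not saturate. For $(1,3,0,3)$, the branch (13) has the same three frequencies, but $\alpha_\theta$ varies along it. For $(1,1,0,1)$, the bifurcation is subcritical, and our analysis does not describe the state found for that pair in [5].

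### Two saturation levels

Oueini, Chin, and Nayfeh [7] studied a detuned cubic absorber that appears to have two saturated states, and it was asked in [5] whether this is common. Replace $r^2$ in (2) by $r^2-\Delta$, with $\Delta$ proportional to $\epsilon$, and keep $l=1$ and $2r=p$ an integer. The first equation of (6) becomes $E_1=\Delta/2k_\phi$. Eliminating $\chi$ at $\delta=\epsilon=0$ gives

$$\big(\Delta-k_\phi B^q_0\alpha_\theta^q\big)^2+r^2c_\phi^2=\big(k_\phi B^q_p\alpha_\theta^q\big)^2.$$

For odd $q$ there is at most one positive root. For even $q$ and even $p\le q$, there are two simple positive roots exactly when

$$\Delta\,B^q_p>rc_\phi\sqrt{(B^q_0)^2-(B^q_p)^2}.$$

Each simple root is a nondegenerate solution of the modified (6), and so starts a branch as before. If $m$ is even and $n$ is odd, then $U>0$ in (10) for every $\chi$. Both branches then extend through any range $f=O(\epsilon)$ above their thresholds with $\alpha_\theta$ pinned. Two levels therefore occur in infinitely many pairs, on open sets of parameters. We have not examined their stability.

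In conclusion, first-order resonant feedback is not needed for saturation. Whenever the quiescent state of (1–2) loses stability at weak forcing and $n\ge1$, the forced amplitude is pinned along the bifurcating branch, and the cases with $n=0$ are settled by (b) and (c). The motions beyond $f_H$, and any attractors away from this branch, remain to be described.

---

¹ Equations (18–19) agree with the list of Hopf cases in [5] for sixteen of the twenty Class I pairs examined there. They predict no instability for the listed pairs $(1,2,1,1)$ and $(1,4,3,1)$, and an instability for the unlisted pairs $(1,2,4,1)$ and $(1,4,3,3)$. Our statements concern the limit $\epsilon\to0$, and we have not identified the cause of these differences.
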